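\documentclass[a4paper,english]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gr}{Gr}
\usepackage{babel}

\begin{document}

\title{Murphy's law in the supersingular locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every connected quasi-projective scheme over
$\overline{\mathbb{F}}_{p}$ is a connected component of a stratum of
supersingular abelian varieties with constant endomorphism ring. For odd
$p$, every connected projective scheme is a connected component of an
intersection of three Hecke translates of
$\mathcal{A}_{h}\times\mathcal{A}_{h}$ in some $\mathcal{A}_{2h}$.
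\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraic closure of $\mathbb{F}_{p}$ and let $N\geq3$ be
prime to $p$. Write $\mathcal{A}_{g}$ for the moduli scheme over the Witt
vectors $W(k)$ of $g$-dimensional principally polarized abelian varieties
with a symplectic level-$N$ structure. One would like to cut its
supersingular locus into pieces on which an invariant of the abelian
variety is constant, and to describe these pieces by group theory. For the
$p$-torsion there is the following result of Hoeve, which builds on work
of Harashita \cite{Ha10}.

\begin{thm}
\label{thm:Hoeve}(\cite{Ho10}, theorem 1.2) An Ekedahl-Oort stratum that
lies in the supersingular locus is a disjoint union of quotients of
Deligne-Lusztig varieties by finite groups.
\end{thm}

The other basic invariant of a supersingular abelian variety is its
endomorphism ring. For a ring with involution $R$ of rank $4g^{2}$ over
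$\mathbb{Z}$, define the \emph{endomorphism stratum}
\[
\mathcal{S}_{R}=\{x\in\mathcal{A}_{g}(k)\,|\,(\End(A_{x}),\dagger)\cong R\},
\]
where $\dagger$ is the Rosati involution. These sets are locally closed and
they partition the supersingular locus.

These strata and the closely related mass strata have been studied by Yu
and Yu for $g=2$ (see \cite{YY09}) and by Karemaker, Yobuko and Yu for
$g=3$ (see \cite{KYY21}). For general $g$, Karemaker and Yu \cite{KY24}
stratified the Lagrangian Grassmannians behind theorem \ref{thm:Hoeve} by
endomorphism algebras. Recent work on Oort's conjecture
\cite{KY26,ST26,Vi26} determines automorphism groups at generic points.
Here we answer the question which varieties occur as components of the
strata when $g$ varies. All of them do, and one can even prescribe the
scheme structure.

\begin{thm}
\label{thm:Main}Let $Y$ be a connected quasi-projective scheme over $k$.
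There are an integer $g$, a ring with involution $R$ of rank $4g^{2}$ and
an immersion $Y\to\mathcal{A}_{g}$ such that:
\begin{enumerate}
\item $Y(k)$ is a connected component of $\mathcal{S}_{R}$;
\item for every $y\in Y(k)$ the ring $\hat{\mathcal{O}}_{Y,y}$ is the
universal deformation ring over $W(k)$ of $(A_{y},\lambda_{y})$ together
with all its endomorphisms.
\end{enumerate}
\end{thm}

The image of $Y$ lies in the union of the strata of theorem
\ref{thm:Hoeve}. Those strata are smooth and quasi-affine. For endomorphism
strata we get the opposite behaviour.

\begin{cor}
Every singularity of a variety over $k$ occurs on an endomorphism stratum.
Every connected smooth projective variety, for instance an ordinary
elliptic curve, is a connected component of such a stratum.
\end{cor}

This is a form of Murphy's law in the sense of Vakil \cite{Va06}, over $k$.
It is stronger than the usual form in two respects: it is global, and no
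smooth factors have to be added to $Y$.

The phenomenon is already present in moduli problems that involve no ring
$R$. Let $\mathcal{E}_{g}\to\mathcal{A}_{g}$ be the endomorphism scheme of
the universal abelian scheme. It classifies points of $\mathcal{A}_{g}$
together with one endomorphism. Let $\mathcal{N}_{h}\to\mathcal{A}_{2h}$ be
the scheme that classifies points of $\mathcal{A}_{2h}$ together with an
abelian subscheme of dimension $h$ on which the polarization has degree
prime to $p$. It is smooth over $W(k)$. Its components are the prime-to-$p$
Hecke translates of $\mathcal{A}_{h}\times\mathcal{A}_{h}$, each taken with
its finite unramified map to $\mathcal{A}_{2h}$.

\begin{thm}
\label{thm:One-Endomorphism}Let $Y$ be a connected projective scheme over
$k$.
\begin{enumerate}
\item For some $h$, the scheme $Y$ is isomorphic to a connected component of
$\mathcal{E}_{h}$.
\item If $p$ is odd, then for some $h$ it is isomorphic to a connected
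component of
\[
\mathcal{N}_{h}\times_{\mathcal{A}_{2h}}\mathcal{N}_{h}
\times_{\mathcal{A}_{2h}}\mathcal{N}_{h}.
\]
\end{enumerate}
\end{thm}

In characteristic zero the components of both schemes are smooth Shimura
varieties. So three Shimura subvarieties with good reduction can acquire an
arbitrary projective scheme as an extra component of their intersection
modulo $p$. The dimensions $g$ and $h$ that we obtain are very large, and
we do not determine which schemes occur in a given dimension.

The proof has three steps. In sections \ref{sec:Quotients} and
\ref{sec:Deformations} we show that the Lagrangian Grassmannian of
\cite{Ho10} is locally the full deformation space of an abelian variety with
an action of a certain order. Larger orders then cut out schemes of
invariant subspaces. Next we realize $Y$ as such a scheme, following
Reineke's proof that every projective variety is a quiver Grassmannian
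\cite{Re13}. At this stage the endomorphism ring still jumps on $Y$. The
third step removes the jumps. It uses a restriction of scalars, with rigid
subspaces placed in the Galois conjugates. The last two steps are in section
\ref{sec:Invariant}.

\subsubsection*{Conventions}

Connected schemes are non-empty. We put $q=p^{2}$. Deformations are over
Artin local $W(k)$-algebras with residue field $k$. By \emph{rigidity} we
mean that a homomorphism of abelian varieties has at most one lift to given
deformations. If a ring $B$ acts on a $k$-vector space $V$, then
$\Gr_{B}(V)$ is the projective scheme of $B$-stable subbundles of $V$, of
all ranks.

\section{\label{sec:Quotients}Quotients of a superspecial abelian variety}

We recall the family of abelian varieties in which everything takes place,
and compute the endomorphism rings of its members.

\subsection{The family}

Let $E$ be an elliptic curve over $\mathbb{F}_{p}$ whose Frobenius $\Pi$
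satisfies $\Pi^{2}=-p$. We view it over $k$. The ring $O=\End(E)$ is a
maximal order in the quaternion algebra ramified at $p$ and $\infty$. It
acts on $\Lie(E)$ through $O/\Pi O=\mathbb{F}_{q}$.

Let $g=2c$ be even and put $L=\Lie(E^{g})=k^{g}$ and
$L_{0}=\mathbb{F}_{q}^{g}$. The action on $L$ gives a surjection
\[
\End(E^{g})=M_{g}(O)\to\End(L_{0}),\qquad r\mapsto\bar{r},
\]
with kernel $J=M_{g}(O)\Pi$. The kernel of $\Pi$ on $E^{g}$ is
$\alpha_{p}\otimes L$. Its finite flat subgroup schemes over a $k$-scheme
are the $\alpha_{p}\otimes U$ for subbundles $U$ of $L$.

Choose a polarization $\mu$ of $E^{g}$ with kernel $\alpha_{p}\otimes L$;
these exist because $g$ is even (see \cite{LO98}). Cartier duality
identifies the dual of $\alpha_{p}\otimes L$ with
$\alpha_{p}\otimes L^{\vee}$. So the pairing $e^{\mu}$ on $\ker(\mu)$ gives
a symplectic form on $L$, which is defined over $\mathbb{F}_{q}$. Let $X$ be
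the variety over $k$ of Lagrangian subspaces of $L$. It is smooth of
dimension $c(c+1)/2$. For $U\in X(S)$ the polarization $\mu$ descends along
\[
\rho\colon E_{S}^{g}\to A_{U}=E_{S}^{g}/(\alpha_{p}\otimes U)
\]
to a principal polarization $\lambda$. This is due to Moret-Bailly
\cite{MB81} for $g=2$. The general case is \cite{Ho10} lemma 3.1, stated
there for the dual of $L$. After choosing a level structure on $(E^{g},\mu)$
we get a morphism
\[
i\colon X\to\mathcal{A}_{g}.
\]

This morphism is unramified (see also \cite{Ho10} section 5). Indeed, if
$U\in X(k[\epsilon])$ gives a trivial deformation, then $\rho$ is constant
by rigidity, and so is its kernel.

Write $\dagger$ for the Rosati involution of $\mu$. Since $\mu$ and $\Pi$
have the same kernel and $\Pi$ normalizes $M_{g}(O)$, this involution
preserves $M_{g}(O)$. We have $e^{\mu}(rx,y)=e^{\mu}(x,r^{\dagger}y)$, so
$\dagger$ induces the symplectic adjoint on $\End(L_{0})$. In particular
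\begin{equation}
J^{\dagger}=J\qquad\textrm{and}\qquad a^{\dagger}\equiv a\pmod{J}
\quad\textrm{for }a\in O.\label{eq:Adjoint}
\end{equation}

\subsection{Endomorphisms}

An element $r\in M_{g}(O)$ descends to an endomorphism of $A_{U}$ exactly
when $\bar{r}U\subset U$. We denote this endomorphism by $r$ as well. The
Rosati involution of $\lambda$ agrees with $\dagger$.

Now let $U\in X(k)$. There is a unique isogeny
$\rho'\colon A_{U}\to E^{g}$ with $\rho'\rho=\Pi$. Its kernel is
$\alpha_{p}\otimes(L/U)$. The relative Frobenius of $A_{U}$ equals
$\rho^{(p)}\rho'$ and has differential zero. Comparing dimensions gives
\begin{equation}
\ker(d\rho)=U,\qquad\mathrm{im}(d\rho)=\ker(d\rho'),\qquad
\mathrm{im}(d\rho')=U^{(p)},\label{eq:Differentials}
\end{equation}
where $U^{(p)}\subset k^{g}$ is obtained from $U$ by raising all coordinates
to the power $p$.

\begin{defn}
A subspace $U\in X(k)$ is \emph{irrational} if $U\cap L_{0}=0$. The
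\emph{stabilizer} of $U$ is the $\mathbb{F}_{q}$-algebra
$B_{U}=\{b\in\End(L_{0})\,|\,bU\subset U\}$.
\end{defn}

Since $U=U^{\perp}$, an irrational $U$ lies in no hyperplane defined over
$\mathbb{F}_{q}$. The next lemma says that $\rho$ is then a minimal isogeny
in the sense of \cite{LO98} section 1.8. This way of computing endomorphism
rings is used in \cite{YY09} and \cite{KY24}.

\begin{lem}
\label{lem:Endomorphisms}Let $U,U'\in X(k)$ be irrational.
\begin{enumerate}
\item The ring $\End(A_{U})$ is the preimage of $B_{U}$ in $M_{g}(O)$.
\item If $A_{U}^{m}$ and $A_{U'}^{m}$ define the same point of
$\mathcal{A}_{mg}$ for some $m\geq1$, then $U=U'$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $f\colon E\to A_{U}$ be a homomorphism and put $v=\rho'f\in O^{g}$. By
(\ref{eq:Differentials}) the vector $\bar{v}\in L_{0}$ lies in $U^{(p)}$, so
it is zero. Hence $v=\Pi v'$ with $v'\in O^{g}$, and $f=\rho v'$.

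It follows that every homomorphism $A_{U'}\to A_{U}$ comes from an
endomorphism of $E^{g}$. For $U'=U$ this is (1). An isomorphism as in (2)
comes from an automorphism of $(E^{g},\mu)^{m}$ that fixes the level
structure. It is the identity because $N\geq3$. So the two quotient maps
have the same kernel.
\end{proof}

\section{\label{sec:Deformations}Deformations with endomorphisms}

For an $\mathbb{F}_{q}$-subalgebra $B\subset\End(L_{0})$ let
$R_{B}\subset M_{g}(O)$ be its preimage, and let $X^{B}\subset X$ be the
closed subscheme of $B$-stable Lagrangians. The aim of this section is the
following result.

\begin{prop}
\label{pro:Deformations}Let $U\in X^{B}(k)$ be irrational. The universal
deformation ring of $(A_{U},\lambda)$ with its action of $R_{B}$ is
$\hat{\mathcal{O}}_{X^{B},U}$.
\end{prop}

The main case is $B=\mathbb{F}_{q}$, where $R_{B}$ is the ring $R_{0}=O+J$.
We first describe how $R_{0}$ acts on $T=\Lie(A_{U})$. Put
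$T_{0}=\mathrm{im}(d\rho)\cong L/U$.

\begin{lem}
\label{lem:Lie}The image of $J$ in $\End(T)$ spans $\Hom(T/T_{0},T_{0})$
over $k$. An element $a\in O$ acts by $\bar{a}$ on $T_{0}$ and by
$\bar{a}^{p}$ on $T/T_{0}$.
\end{lem}

\begin{proof}
For $r\in M_{g}(O)$ the element $r\Pi$ acts on $A_{U}$ as $\rho r\rho'$. The
$\bar{r}$ span $\End(L)$, so the first claim follows from
(\ref{eq:Differentials}). The second follows from $a\rho=\rho a$ and
$\rho'a=(\Pi a\Pi^{-1})\rho'$.
\end{proof}

\subsection{Deformations have characteristic $p$}

\begin{lem}
\label{lem:Char-p}Let $U$ be irrational. If $A_{U}$ with its action of
$R_{0}$ deforms over $S$, then $p=0$ in $S$.
\end{lem}

\begin{proof}
The Lie algebra $\Lambda$ of the deformation is a free $S$-module with an
action of $R_{0}\otimes\mathbb{Z}_{p}$. Choose a root of unity
$a\in O\otimes\mathbb{Z}_{p}$ of order $q-1$ with $\Pi a=a^{p}\Pi$. By lemma
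\ref{lem:Lie} we have $\Lambda=\Lambda_{0}\oplus\Lambda_{1}$, where the
summands are eigenspaces of $a$ and $\Lambda_{0}$ lifts $T_{0}$.

Let $e_{jl}\in M_{g}(\mathbb{Z})$ be the matrix units and put
$\pi_{jl}=e_{jl}\Pi\in J$. Since $\pi_{jl}a=a^{p}\pi_{jl}$, we have
$\pi_{jl}\Lambda_{1}\subset\Lambda_{0}$. For fixed $j$, the reduction of
$\sum_{l}\pi_{jl}\Lambda_{1}$ in $T_{0}=L/U$ is spanned by the $j$-th basis
vector of $L$.

Fix an index $m$. The basis vectors with $j\neq m$ span $L/U$, because $U$
lies in no coordinate hyperplane. By Nakayama's lemma
\[
\Lambda_{0}=\sum_{j\neq m}\sum_{l}\pi_{jl}\Lambda_{1}.
\]
But $\pi_{mm}\pi_{jl}=0$ for $j\neq m$, so $\pi_{mm}$ kills $\Lambda_{0}$.
Summing over $m$ shows that $\Pi$ kills $\Lambda_{0}$. Hence so does
$p=-\Pi^{2}$. As $\Lambda_{0}$ is free of rank $c>0$, we get $p=0$.
\end{proof}

\subsection{The tangent space}

\begin{lem}
\label{lem:Tangent}The deformations over $k[\epsilon]$ of $(A_{U},\lambda)$
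with its action of $R_{0}$ form a space of dimension at most $c(c+1)/2$.
\end{lem}

\begin{proof}
The first order deformations of $A_{U}$ form the space
$\Lie(A_{U})\otimes\Lie(A_{U}^{t})$, which $\lambda$ identifies with
$T\otimes T$. The polarization lifts along a tensor $t$ if and only if $t$
is symmetric (see \cite{Oo71}). An endomorphism $r$ lifts if and only if
\[
(r\otimes1)t=(1\otimes r^{\dagger})t.
\]
Suppose that $t$ is symmetric and satisfies this for all $r\in R_{0}$.

For $r\in J$ the right hand side is in $T\otimes T_{0}$ by
(\ref{eq:Adjoint}). So the image of $t$ in $(T/T_{0})\otimes(T/T_{0})$ is
killed by $f\otimes1$ for all $f\in\Hom(T/T_{0},T_{0})$, and must be zero.
Thus the image $t'$ of $t$ in $(T/T_{0})\otimes T$ lies in
$(T/T_{0})\otimes T_{0}$.

Now take $r=a\in O$ with $\bar{a}\notin\mathbb{F}_{p}$. By
(\ref{eq:Adjoint}) and lemma \ref{lem:Lie} we get
$\bar{a}^{p}t'=\bar{a}t'$, so $t'=0$. By symmetry $t$ lies in
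$T_{0}\otimes T_{0}$. The symmetric tensors in this space have dimension
$c(c+1)/2$.
\end{proof}

\begin{proof}[Proof of proposition \ref{pro:Deformations}]
Let $\mathcal{D}$ be the universal deformation ring for the action of
$R_{0}$. It is a quotient of the complete local ring of $\mathcal{A}_{g}$ at
$i(U)$. The ring $R_{0}$ acts on the whole family over $X$, which gives a
map $\mathcal{D}\to\hat{\mathcal{O}}_{X,U}$. This map is surjective because
$i$ is unramified. By lemmas \ref{lem:Char-p} and \ref{lem:Tangent}, the
ring $\mathcal{D}$ is a quotient of a power series ring over $k$ in
$\dim(X)$ variables. So the map is an isomorphism.

Every deformation with an action of $R_{B}\supset R_{0}$ is therefore
$A_{\tilde{U}}$ for a unique lift $\tilde{U}$ of $U$. By rigidity, a lift
$\tilde{r}$ of $r\in R_{B}$ to $A_{\tilde{U}}$ satisfies
$\tilde{r}\rho=\rho r$. Hence it exists if and only if
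$\bar{r}\tilde{U}\subset\tilde{U}$.
\end{proof}

\section{\label{sec:Invariant}Schemes of invariant subspaces}

This section is linear algebra. Let $Y$ be as in theorem \ref{thm:Main}.
Write $Y=\overline{Y}-Z$ for closed subschemes $\overline{Y}$ and $Z$ of
some $\mathbb{P}^{n}$.

\begin{prop}
\label{pro:Invariant}For a suitable $c$ there are an
$\mathbb{F}_{q}$-subalgebra $B\subset\End(L_{0})$ and an open and closed
immersion $\overline{Y}\to X^{B}$, $y\mapsto U(y)$, with the following
properties. For every $y\in\overline{Y}(k)$ the subspace $U(y)$ is
irrational. Its stabilizer equals $B$ if and only if $y\in Y(k)$.
\end{prop}

\subsection{A quiver Grassmannian}

Choose $d\geq2$ and subspaces $I,I'\subset k[x_{0},\dots,x_{n}]_{d}$ that
define the schemes $\overline{Y}$ and $Z$. Let
$V=V_{1}\oplus V_{2}\oplus V_{3}\oplus V_{4}$ with
\[
V_{1}=k[x]_{1}^{\vee},\qquad V_{2}=k[x]_{d}^{\vee},\qquad
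V_{3}=I^{\vee},\qquad V_{4}=(I')^{\vee}.
\]
For each monomial $f$ of degree $d-1$ let $u_{f}\colon V_{2}\to V_{1}$ be
the transpose of multiplication by $f$. Let $u\colon V_{2}\to V_{3}$ and
$u'\colon V_{2}\to V_{4}$ be the restriction maps. We extend maps between
summands by zero. Let $Q\subset\End(V)$ be the algebra generated by the four
projections, the $u_{f}$ and $u$. Let $Q^{+}$ be generated by $Q$ and $u'$.

Evaluation at $y\in\mathbb{P}^{n}$ defines a line in $V_{1}$ and a line in
$V_{2}$. Their sum $M(y)$ is the fibre of a rank two subbundle $M$ of $V$
over $\mathbb{P}^{n}$. The following lemma is the construction of
\cite{Re13}.

\begin{lem}
\label{lem:Quiver}The map $y\mapsto M(y)$ identifies $\overline{Y}$ with the
open and closed subscheme of $\Gr_{Q}(V)$ where the ranks in the four
summands are $(1,1,0,0)$.
\end{lem}

\begin{proof}
Work over a local ring, and let $y\in V_{1}$ and $z\in V_{2}$ generate two
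line subbundles. We may assume that $y_{0}=1$. Stability under the $u_{f}$
means that $z(fx_{j})=y_{j}z(fx_{0})$ for all $f$ and $j$. This says that
$z$ is a multiple of evaluation at $y$. Then $u(z)=0$ if and only if $I$
vanishes at $y$.
\end{proof}

Let $C^{+}\supset Q^{+}$ be the algebra of all endomorphisms of $V$ that
preserve every $Q^{+}$-stable subspace. Write $b_{jl}\colon V_{l}\to V_{j}$
for the blocks of $b\in\End(V)$, and put $C=\{b\in C^{+}\,|\,b_{42}=0\}$.

\begin{lem}
\label{lem:Reflexive}Every element of $C$ preserves the subbundle $M$ over
the scheme $\overline{Y}$. For $y\in\overline{Y}(k)$ the stabilizer of
$M(y)$ in $C^{+}$ is $C$ if $y\in Y(k)$, and $C^{+}$ otherwise. In
particular $C$ is an algebra and $Q\subset C\subsetneq C^{+}$.
\end{lem}

\begin{proof}
Let $b\in C^{+}$. The subspace $V_{1}$ is $Q^{+}$-stable, so $b_{j1}=0$ for
$j\neq1$. For every $y\in\mathbb{P}^{n}(k)$ the subspace
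$M(y)\oplus V_{3}\oplus V_{4}$ is $Q^{+}$-stable. So $b_{11}$, $b_{12}$ and
$b_{22}$ preserve all fibres of $M$. They preserve $M$ itself, because
$\mathbb{P}^{n}$ is reduced.

For $z\in V_{2}$ the subspace $V_{1}\oplus kz\oplus ku(z)\oplus ku'(z)$ is
$Q^{+}$-stable. Hence $b_{32}(z)\in ku(z)$ for all $z$. So $b_{32}$ factors
through an endomorphism of $\mathrm{im}(u)$ for which all vectors are
eigenvectors, and $b_{32}$ is a scalar multiple of $u$. In the same way
$b_{42}$ is a scalar multiple of $u'$. It remains to note that $u$ kills $M$
over $\overline{Y}$, and that $u'$ kills $M(y)$ if and only if $y\in Z$.
\end{proof}

\subsection{Rigid subspaces}

We want to describe $C^{+}$ as the stabilizer of subspaces that cannot move.
Since $\End(V)$ has finite dimension, there are $Q^{+}$-stable subspaces
$G_{1},\dots,G_{t}$ whose common stabilizer is $C^{+}$. Let $G_{j}'$ be a
copy of $G_{j}$ and put
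\[
V'=V\oplus G_{1}'\oplus\dots\oplus G_{t}',\qquad D_{0}=V,\qquad
D_{j}=G_{j}\oplus G_{j}'\quad(1\leq j\leq t).
\]
Let $\mathcal{B}^{+}\subset\End(V')$ be the common stabilizer of
$D_{0},\dots,D_{t}$. As $D_{j}\cap V=G_{j}$, restriction to $V$ maps
$\mathcal{B}^{+}$ to $C^{+}$. Extension by zero shows that this map is onto.
Let $\mathcal{B}\subsetneq\mathcal{B}^{+}$ be the preimage of $C$.

\begin{lem}
\label{lem:Rigid}The map $y\mapsto M(y)$ is an open and closed immersion of
$\overline{Y}$ in $\Gr_{\mathcal{B}}(V')$. The subspaces
$D_{0},\dots,D_{t}$, $0$ and $V'$ are isolated reduced points of
$\Gr_{\mathcal{B}}(V')$.
\end{lem}

\begin{proof}
The algebra $\mathcal{B}$ contains $Q$, the projections onto the $G_{j}'$,
and the maps $G_{j}'\to G_{j}\subset V$. So a $\mathcal{B}$-stable subbundle
is a direct sum of subbundles of the $V_{l}$ and the $G_{j}'$, and their
ranks are locally constant. The first claim now follows from lemmas
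\ref{lem:Quiver} and \ref{lem:Reflexive}.

Let $j\geq1$. A stable subbundle with the same ranks as $D_{j}$ contains
$G_{j}'$. Then it contains $G_{j}$, so it equals $D_{j}$. The other three
subspaces are determined by their ranks.
\end{proof}

\subsection{Restriction of scalars}

Put $m=t+2$.

\begin{lem}
\label{lem:Pattern}For all large $s$ there is a partition
$\mathbb{Z}/s=\{0,\dots,m-1\}\sqcup\Phi\sqcup\Psi$ such that each of the
difference sets $\Phi-\Phi$, $\Psi-\Psi$ and $\Psi-\Phi$ contains all
non-zero residues.
\end{lem}

\begin{proof}
Assign each residue outside $\{0,\dots,m-1\}$ to $\Phi$ or $\Psi$,
independently and with equal probability. For $l\neq0$ there are at least
$s/3$ disjoint pairs $\{j,j+l\}$. At most $m$ of them meet
$\{0,\dots,m-1\}$. So the probability of failure is at most
$3s(3/4)^{s/3-m}$, which tends to zero.
\end{proof}

Choose such an $s$ for which $V'$, the $D_{j}$ and $\mathcal{B}$ are defined
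over $K=\mathbb{F}_{q^{s}}$. We denote their $K$-forms by a subscript $K$.
Let $P_{0}$ be $V_{K}'$, seen as a vector space over $\mathbb{F}_{q}$. Then
\[
P=k\otimes_{\mathbb{F}_{q}}P_{0}=\bigoplus_{j\in\mathbb{Z}/s}P^{(j)},
\]
where $P^{(j)}$ is the base change of $V_{K}'$ along the embedding
$a\mapsto a^{q^{j}}$ of $K$ in $k$. In particular $P^{(0)}=V'$. A subspace
$D\subset V'$ that is defined over $K$ gives subspaces
$D^{(j)}\subset P^{(j)}$.

For $y\in\overline{Y}$ define $H(y)=\bigoplus H_{j}\subset P$ by
\[
H_{j}=\begin{cases}
M(y) & \textrm{for }j=0,\\
D_{j-1}^{(j)} & \textrm{for }j=1,\dots,m-1,\\
P^{(j)} & \textrm{for }j\in\Phi,\\
0 & \textrm{for }j\in\Psi.
\end{cases}
\]
Since $\mathcal{B}_{K}$ contains $K$, the scheme $\Gr_{\mathcal{B}_{K}}(P)$
is the product of the $\Gr_{\mathcal{B}_{K}}(P^{(j)})$. These factors are
Galois conjugates of $\Gr_{\mathcal{B}}(V')$. By lemma \ref{lem:Rigid} the
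map $y\mapsto H(y)$ is an open and closed immersion of $\overline{Y}$ in
$\Gr_{\mathcal{B}_{K}}(P)$.

\begin{lem}
\label{lem:Stabilizer}Let $y\in\overline{Y}(k)$.
\begin{enumerate}
\item The stabilizer of $H(y)$ in $\End_{\mathbb{F}_{q}}(P_{0})$ is
$\mathcal{B}_{K}$ if $y\in Y(k)$, and $\mathcal{B}_{K}^{+}$ otherwise.
\item A bilinear form on $P_{0}$ that vanishes on $H(y)\times H(y)$ is zero.
The same holds for $P_{0}^{\vee}$ and the annihilator $H(y)^{\perp}$.
\end{enumerate}
\end{lem}

\begin{proof}
The group $\mathrm{Gal}(k/\mathbb{F}_{q})$ permutes the $P^{(j)}$
cyclically. So if the block $P^{(j)}\to P^{(j+l)}$ of an endomorphism $b$ of
$P_{0}$ vanishes for one $j$, then it vanishes for all $j$.

Suppose that $b$ preserves $H(y)$. For $l\neq0$ there is a $j\in\Phi$ with
$j+l\in\Psi$, and for this $j$ the block vanishes. Hence $b$ preserves every
$P^{(j)}$, which means that it is $K$-linear. A $K$-linear map preserves
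$H_{1},\dots,H_{m-1}$ if and only if it is in $\mathcal{B}_{K}^{+}$. Now
lemma \ref{lem:Reflexive}, applied to $H_{0}$, gives (1).

A form as in (2) vanishes on $P^{(j)}\times P^{(j+l)}$ when $j$ and $j+l$
are in $\Phi$. There is such a $j$ for every $l$, including $l=0$. By the
Galois action the form vanishes on all these products. For $P_{0}^{\vee}$
use $\Psi$ instead of $\Phi$.
\end{proof}

\begin{proof}[Proof of proposition \ref{pro:Invariant}]
Take $c=\dim_{\mathbb{F}_{q}}P_{0}$ and identify $L_{0}$ with the symplectic
space $P_{0}\oplus P_{0}^{\vee}$. Put
\[
U(y)=H(y)\oplus H(y)^{\perp},\qquad
B=\{b_{1}\oplus b_{2}^{\vee}\,|\,b_{1},b_{2}\in\mathcal{B}_{K}\}.
\]
The algebra $B$ contains the projection onto $P_{0}$. So
$H\mapsto H\oplus H^{\perp}$ is an isomorphism
$\Gr_{\mathcal{B}_{K}}(P)\to X^{B}$, and $\overline{Y}\to X^{B}$ is an open
and closed immersion.

A non-zero vector of $P_{0}$ has a non-zero component in every $P^{(j)}$,
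and likewise for $P_{0}^{\vee}$. As $\Phi$ and $\Psi$ are non-empty, $U(y)$
is irrational.

An endomorphism of $P_{0}\oplus P_{0}^{\vee}$ preserves $U(y)$ if and only
if its four blocks do. The two off-diagonal blocks are then zero by part (2)
of lemma \ref{lem:Stabilizer}. The two diagonal blocks are described by part
(1). This gives the claim about the stabilizer.
\end{proof}

\section{\label{sec:Proof}Proof of the main theorem \ref{thm:Main}}

Take $g=2c$ and $B$ from proposition \ref{pro:Invariant} and put $R=R_{B}$.
This is an order in the central simple algebra $M_{g}(O)\otimes\mathbb{Q}$.
By lemma \ref{lem:Endomorphisms} we have $\End(A_{U(y)})=R$ for $y\in Y(k)$,
so $R$ is stable under $\dagger$. At the other points of $\overline{Y}$ the
endomorphism ring is a strictly larger order.

The morphism $i\colon\overline{Y}\to\mathcal{A}_{g}$ is proper and
unramified. It is injective on $k$-points by lemma \ref{lem:Endomorphisms},
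so it is a closed immersion. Its restriction to $Y$ is the immersion of the
theorem. Since $Y$ is open in $X^{B}$, part (2) is proposition
\ref{pro:Deformations}.

For part (1) we use the following remark.

\begin{lem}
\label{lem:Component}Let $\mathcal{M}$ be a separated scheme, locally of
finite type over $W(k)$. Let $f\colon\overline{Y}\to\mathcal{M}$ be a
$W(k)$-morphism that is injective on $k$-points and induces isomorphisms on
the complete local rings at these points. Then $f$ is an open and closed
immersion.
\end{lem}

\begin{proof}
The morphism $f$ is \'etale. So the diagonal is open in
$\overline{Y}\times_{\mathcal{M}}\overline{Y}$, and it contains all closed
points. Hence $f$ is an \'etale monomorphism, that is, an open immersion. It
is also proper.
\end{proof}

Let $\mathcal{A}_{R}\to\mathcal{A}_{g}$ classify actions of $R$ that are
compatible with the involutions. This morphism is finite. Indeed, the part
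of $\mathcal{E}_{g}$ where the trace of $\varphi\varphi^{\dagger}$ is
bounded is finite over $\mathcal{A}_{g}$. And the trace with which an
element of $R$ acts is the same for all actions, because a central simple
algebra has only one trace up to a scalar. By proposition
\ref{pro:Deformations} and lemma \ref{lem:Component}, the scheme
$\overline{Y}$ is open and closed in $\mathcal{A}_{R}$.

A ring endomorphism of $R\otimes\mathbb{Q}$ is an automorphism. It preserves
the trace form, so it has determinant $\pm1$. This has two consequences:
every ring homomorphism $R\to R$ is bijective, and $R$ is not isomorphic to
a strictly larger order. By the second, $\mathcal{S}_{R}$ is the image of
$\mathcal{A}_{R}(k)$ minus the images for the finitely many larger
$\dagger$-stable orders. So it is locally closed, as stated in the
introduction. Also
\[
\mathcal{S}_{R}\cap\overline{Y}(k)=Y(k),
\]
so $Y(k)$ is closed in $\mathcal{S}_{R}$.

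The automorphism group of $(R,\dagger)$ acts on $\mathcal{A}_{R}$ over
$\mathcal{A}_{g}$. Let $\mathcal{Z}$ be the complement of the union of the
translates of $\overline{Y}$. It is closed, so its image in
$\mathcal{A}_{g}$ is closed. This image contains $\mathcal{S}_{R}-Y(k)$. It
does not meet $Y(k)$: an action of $R$ on $A_{U(y)}$ with $y\in Y(k)$ is a
homomorphism $R\to R$, so it is a translate of the given action. Hence
$Y(k)$ is open in $\mathcal{S}_{R}$. As $Y$ is connected, part (1) follows.

\section{A single endomorphism}

We now deduce theorem \ref{thm:One-Endomorphism}. Let $Y$ be projective and
keep the notation of section \ref{sec:Proof}, with $\overline{Y}=Y$. Let
$r_{1},\dots,r_{m-2}$ be a list of generators of the ring $R$ in which each
generator occurs $p$ times (this defines a new integer $m$). Give $M_{m}(R)$
the involution $\dagger$ of conjugate transposition and put
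\[
\varphi=\sum_{j=1}^{m-1}e_{j,j+1}+\sum_{j=1}^{m-2}r_{j}e_{jm}\in M_{m}(R).
\]

\begin{lem}
\label{lem:Generator}The elements $\varphi$ and $\varphi^{\dagger}$ generate
the ring $M_{m}(R)$. If $p$ is odd, then $1+\varphi^{\dagger}\varphi$ is
invertible modulo $p$.
\end{lem}

\begin{proof}
The subring that they generate is stable under $\dagger$. It contains
$\varphi^{m-1}=e_{1m}$, so it contains $e_{11}$ and $e_{mm}$. Then it
contains $\nu=\varphi(1-e_{mm})=\sum_{j\leq m-2}e_{j,j+1}$ and
$e_{1j}=e_{11}\nu^{j-1}$ for $j<m$. So it contains all matrix units, and
with them all entries of $\varphi$.

The upper left block of size $m-1$ of $1+\varphi^{\dagger}\varphi$ is
$\mathrm{diag}(1,2,\dots,2)$. Its Schur complement is
$2+\frac{1}{2}\sum_{j}r_{j}^{\dagger}r_{j}$, which is $2$ modulo $p$.
\end{proof}

Put $h=mg$ and $A_{y}'=A_{U(y)}^{m}$, with the product polarization
$\lambda'$. Sending $y$ to $(A_{y}',\varphi)$ gives a morphism
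$Y\to\mathcal{E}_{h}$. It is injective on $k$-points by lemma
\ref{lem:Endomorphisms}.

Consider a deformation of $(A_{y}',\lambda',\varphi)$. The polarization is
principal, so $\varphi^{\dagger}$ lifts too. By lemma \ref{lem:Generator}
all of $M_{m}(R)$ lifts. The matrix units then identify the deformation with
the $m$-th power of a deformation of $(A_{U(y)},\lambda)$ with its action of
$R$. By proposition \ref{pro:Deformations}, the morphism
$Y\to\mathcal{E}_{h}$ is an isomorphism on complete local rings. Lemma
\ref{lem:Component} gives part (1) of the theorem.

For part (2) let $p$ be odd, and consider the graphs of $\psi=0,1,\varphi$
in $A_{y}'\times A_{y}'$. On the graph of $\psi$ the polarization is
$\lambda'(1+\psi^{\dagger}\psi)$. Its degree is prime to $p$ by lemma
\ref{lem:Generator}. So the three graphs define a morphism
\[
Y\to\mathcal{N}_{h}\times_{\mathcal{A}_{2h}}\mathcal{N}_{h}
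\times_{\mathcal{A}_{2h}}\mathcal{N}_{h},
\]
which is again injective on $k$-points.

Take a polarized deformation of $A_{y}'\times A_{y}'$ to which the three
graphs lift. The graph of $0$ is principally polarized, so the deformation
is a product $A_{1}\times A_{2}$ of two polarized deformations of $A_{y}'$.
A lift of a graph projects isomorphically onto $A_{1}$, since it does so on
the special fibre. Hence it is again a graph. The graph of $1$ thus gives an
isomorphism $A_{1}\cong A_{2}$, which respects the polarizations by
rigidity. The third graph then gives a lift of $\varphi$ to $A_{1}$. So we
have the same deformation problem as in part (1), and lemma
\ref{lem:Component} gives part (2).

\end{document}
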